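\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Global Serre duality and Serre hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generalized Serre duality on a Hom-finite Krull-Schmidt triangulated category $\T$ is the restriction of a duality defined on every object. The cohomological functors on $\T$ with finitely generated values form a triangulated category; no enhancement of $\T$ is assumed. The generalized Serre functor extends to a fully faithful triangle functor from $\T$ to this category, in which every indecomposable object of $\T$ is the third term of an Auslander-Reiten triangle.

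If the powers of the Nakayama functor satisfy a finiteness condition, then $\T$ embeds into a Hom-finite triangulated category whose Serre functor extends the generalized one. This applies to the bounded derived category of any proper scheme over a field. An example shows that such an embedding does not always exist.
\end{abstract}
\maketitle

\section{Introduction}

We fix a commutative ring $R$ and an injective cogenerator $E$ of its module category, and put $D=\Hom_R(-,E)$. All categories and functors are $R$-linear, and $(X,Y)$ denotes a Hom module. A module $M$ is \emph{reflexive} if the evaluation map $M\to D^2M$ is bijective. A category is \emph{Hom-reflexive} if all its Hom modules are reflexive (\cite{LN}). The basic case is that $R$ is artinian, and then we always take $E$ to be minimal. In that case reflexive means finitely generated, and an additive category is Hom-reflexive and idempotent-split exactly when it is Hom-finite and Krull-Schmidt.

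Let $\T$ be a Hom-reflexive triangulated category. A \emph{Serre dual} of an object $X$ is an object representing the functor $D(X,-)$. Let $\T_r$ be the full subcategory of objects which have a Serre dual, and $\T_l$ the one of objects which are Serre duals. Taking Serre duals gives the \emph{generalized Serre functor} $S\colon\T_r\to\T_l$. One says that $\T$ \emph{has Serre duality} if $\T_r=\T=\T_l$.

In the Hom-finite Krull-Schmidt case, Chen (\cite[Main Theorem]{Ch}) proved that $\T_r$ and $\T_l$ are thick subcategories and that $S$ is a triangle equivalence. He also proved that the indecomposable objects of $\T_r$ (\emph{resp}. $\T_l$) are the third (\emph{resp}. first) terms of the Auslander-Reiten triangles. This extends theorems of Bondal and Kapranov (\cite{BK}) and of Reiten and Van den Bergh (\cite{RV}). Later, Oppermann, Psaroudakis and Stai (\cite{OPS}) showed, without any finiteness assumption, that $S\colon\T_r\to\T$ is a triangle functor. Liu and Niu (\cite{LN}) studied Auslander-Reiten triangles in the Hom-reflexive setting.

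These results concern the objects whose Serre duals already lie in $\T$, and such objects may be few. For instance, in the bounded derived category of an artin algebra they are the perfect complexes (\cite[Example 3.6]{Ch}). Our aim is to supply the missing Serre duals, using only the triangulated structure of $\T$.

Some notation is needed. Assume that $\T$ is skeletally small; this can always be arranged by enlarging the universe. Let $\Mod\T$ be the category of contravariant functors from $\T$ to $R$-modules, with translation $F[1]=F\circ[-1]$. We identify $X\in\T$ with $(-,X)$. Denote by
\[\cL(\T)\subseteq\Mod\T\]
the full subcategory of cohomological functors whose values are linearly compact $R$-modules; see Appendix A.1. Reflexive modules are linearly compact. For artinian $R$, the objects of $\cL(\T)$ are simply the cohomological functors with finitely generated values.

The assignment $\nu X=D(X,-)$ extends uniquely to a colimit preserving endofunctor $\nu$ of $\Mod\T$, the \emph{Nakayama functor}. We call $\T$ \emph{$\nu$-finite} if $\nu^nX$ has reflexive values for all $X\in\T$ and $n\geq0$.

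A \emph{Serre hull} of $\T$ is a Hom-reflexive idempotent-split triangulated category $\widetilde\T$ with Serre duality, which contains $\T$ as a full triangulated subcategory and whose Serre functor $\widetilde S$ sends $\T_r$ into $\T$. Then $\widetilde S$ restricts to $S$ on $\T_r$.

\vskip5pt
\noindent{\bf Main Theorem.} \emph{Let $\T$ be a skeletally small Hom-reflexive idempotent-split triangulated category. Then $(\cL(\T),[1])$ has a unique triangulated structure in which $\T$ is a thick triangulated subcategory. Moreover, the following hold.
\begin{enumerate}
\item The functor $\nu\colon\T\to\cL(\T)$ is a fully faithful triangle functor, and $D(X,F)\simeq(F,\nu X)$ naturally in $X\in\T$ and $F\in\cL(\T)$. We have $\T_r=\nu^{-1}(\T)$, $\T_l=\T\cap\nu(\T)$ and $S=\nu|_{\T_r}$.
\item An object of $\cL(\T)$ with local endomorphism ring is the third (resp. first) term of an Auslander-Reiten triangle in $\cL(\T)$ if and only if it lies in $\T$ (resp. $\nu(\T)$). The Auslander-Reiten triangles of $\T$ are exactly those of $\cL(\T)$ whose terms lie in $\T$.
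\item The category $\T$ is $\nu$-finite if and only if it has a Serre hull $\widetilde\T$ such that $(-,\widetilde S^nX)|_\T\simeq\nu^nX$ for all $X\in\T$ and $n\geq0$.
\end{enumerate}}
\vskip5pt

Chen's theorem is recovered by restricting (1) and (2) to $\T_r$. Indeed, $\T_r$ is the preimage of a thick subcategory under a triangle functor, and $\T_l$ is the intersection of two thick subcategories.

The best conceivable statement would be that every Hom-finite Krull-Schmidt triangulated category has a Serre hull. This is false over every field (Theorem \ref{thm:counter}). The same example shows that in (1) one cannot in general replace $\cL(\T)$ by a Hom-finite category. On the other hand, (3) applies to Hom-finite categories with a silting object having bounded self-extensions, and to $\mathbf D^b({\rm coh}\,\mathbb X)$ for every proper scheme $\mathbb X$ over a field (Theorems \ref{thm:silting} and \ref{thm:scheme}). The model for these results is Happel's embedding of the bounded derived category of an algebra into the stable category of its repetitive algebra (\cite{H,HKR}).

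Suppose that $\T$ is the category of compact objects in a compactly generated triangulated category. Then Serre duals and Auslander-Reiten triangles are supplied by Brown representability (\cite{Kr1,OPS}). In that situation, Krause (\cite[Section 5]{Kr3}) triangulates the cohomological functors with artinian values by transport of structure. Colimits of triangles are used to triangulate completions in \cite{Kr2}, given a morphic enhancement, and in \cite{Ne2}, given a metric and for compactly supported functors.

We have no ambient category, enhancement or metric, so all the axioms have to be verified directly. This includes the octahedral axiom, which is now known to be independent of the others (\cite{CILLSZ}). The method is to make unrelated choices in $\T$ and to average them by a generalized limit.

The main theorem is proved in Section 2, as Propositions \ref{prop:tria}, \ref{prop:nu}, \ref{prop:AR} and \ref{prop:hull}. Section 3 contains the two classes of Serre hulls and the counterexample. The appendix provides the tools on generalized limits and directed colimits. For triangulated categories we follow \cite{H,Ne1}.

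\section{Proof of Main Theorem}

We may assume that $\T$ is small and that $[1]$ is an automorphism. Until Proposition \ref{prop:nu}, no other assumption on $\T$ is made. We use Yoneda's identification $F(X)=(X,F)$ freely.

Consider a triangle
\[\Delta\colon\quad F\xrightarrow{f}G\xrightarrow{g}H\xrightarrow{h}F[1]\]
in $\Mod\T$. It is \emph{acyclic} if the associated long sequence of functors is exact. It is \emph{distinguished} if it is isomorphic to a directed colimit of distinguished triangles of $\T$. We will recognize distinguished triangles by the following lifting property.
\begin{enumerate}
\item[(L)] Let $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}X[1]$ be distinguished in $\T$, and let $a\colon X\to F$ and $b\colon Y\to G$ satisfy $fa=bu$. Then there is $c\colon Z\to H$ with $cv=gb$ and $hc=a[1]w$.
\end{enumerate}

\begin{lem}\label{lem:L}
Assume that $F$ and $G$ are cohomological. Then $\Delta$ is distinguished if and only if it is acyclic and satisfies {\rm (L)}. In this case $H$ is cohomological.
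\end{lem}

\begin{proof}
A distinguished triangle is acyclic and has cohomological terms, since directed colimits are exact. It satisfies (L), because the square $(a,b)$ factors through a stage of the colimit, where (TR3) applies.

For the converse we check conditions (a) and (b) of Lemma \ref{lem:crit} for the class of distinguished triangles of $\T$. Condition (a) is clear: an element of $F$, $G$ or $H$ lifts to a rotation of a triangle $X\xrightarrow{\rm Id}X\to0\to X[1]$.

By Lemma \ref{lem:ext}, $f$ is a directed colimit of morphisms $u_j\colon X_j\to Y_j$ in $\T$. Complete each $u_j$ to a distinguished triangle $\Delta_j=(u_j,v_j,w_j)$ with third term $Z_j$. By (L), the canonical square $u_j\to f$ extends to $\varphi_j\colon\Delta_j\to\Delta$. The triangles $\Delta_j$ need not form a direct system.

Let $\varphi=(a,b,c)\colon\Delta'\to\Delta$ be a morphism, where $\Delta'=(X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}X[1])$ is distinguished in $\T$. For large $j$, the square $(a,b)$ factors through compatible squares $u\to u_j$. Extend these by (TR3) to $t_j\colon\Delta'\to\Delta_j$. We claim that for each such $j$ there is a factorization of $\varphi$ of the form
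\begin{equation}\label{eq:fact}
\Delta'\xrightarrow{\binom{t_j}{(0,0,e')}}\Delta_j\oplus\Delta_k\xrightarrow{(\varphi_j,\ \varphi_k)}\Delta .
\end{equation}
Indeed, $\varphi-\varphi_jt_j=(0,0,e)$ with $ev=0$ and $he=0$. So $e$ is a composite
\[Z\twoheadrightarrow\Cok v\longrightarrow\Cok f\hookrightarrow H.\]
The functor $\Cok v$ is finitely presented, and $\Cok f=\colim\Cok u_k$. Hence the middle arrow lifts to some $\Cok u_k$. Composing the lift with $Z\twoheadrightarrow\Cok v$ and $\Cok u_k\hookrightarrow Z_k$ gives the required $e'$.

If $\varphi$ kills an element of $X$ or $Y$, then so does the first arrow of \eqref{eq:fact} for large $j$. Now let $z\colon W\to Z$ satisfy $cz=0$. Then $a[1]wz=0$. By the case just treated, we may replace $\Delta'$ and assume that $wz=0$. Write $z=vy$. Since $gby=0$, we have $by=fx$ for some $x\colon W\to F$. For large $j$, the image of $y$ in $Y_j\oplus Y_k$ is $(u_jx_j,0)$, where $x_j$ lifts $x$. Therefore the image of $z=vy$ in $Z_j\oplus Z_k$ is zero. This proves (b).
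\end{proof}

The next proof uses the generalized limit $\Lim$ of Appendix A.1 and the rules \eqref{eq:rules}. Each time, $\Lim$ is chosen for the directed set at hand and for the values of the finitely many functors of $\cL(\T)$ involved. We write $\kappa$ for any canonical morphism into a colimit.

\begin{prop}\label{prop:tria}
For any small triangulated category $\T$, the distinguished triangles with terms in $\cL(\T)$ make $\cL(\T)$ an idempotent-split triangulated category. If $\T\subseteq\cL(\T)$, this is the only triangulated structure on $(\cL(\T),[1])$ containing the distinguished triangles of $\T$.
\end{prop}

\begin{proof}
Clearly $\cL(\T)$ is additive and closed under direct summands. The class of distinguished triangles is closed under isomorphisms and under rotation in both directions. It contains the triangles $F\xrightarrow{\rm Id}F\to0\to F[1]$. Three axioms remain.

\vskip3pt
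\emph{Existence of cones.} Let $f\colon F\to G$ be in $\cL(\T)$, and write $f=\colim_{j\in J}u_j$. Choose distinguished triangles $X_j\xrightarrow{u_j}Y_j\xrightarrow{v_j}Z_j\xrightarrow{w_j}X_j[1]$. Let $K_j,C_j$ be the kernel and cokernel of $u_j$ in $\Mod\T$, and let $K,C$ be those of $f$. Then $K=\colim K_j$ and $C=\colim C_j$, and there are exact sequences
\[0\to C_j\to Z_j\to K_j[1]\to0.\]

For a family $(M_j)$ of functors, let $M^*$ be the quotient of $\prod M_j$ by the families which vanish for all large $j$. This construction is exact, so we get an exact sequence
\[0\longrightarrow C^*\longrightarrow Z^*\longrightarrow K^*[1]\longrightarrow0 .\]
Let $\iota\colon K\to K^*$ send an element to a compatible family of its lifts. Let $\lambda\colon C^*\to C$ send $(x_j)$ to $\Lim\kappa(x_j)$. Pulling back along $\iota[1]$ and pushing out along $\lambda$, we obtain an exact sequence
\[0\to C\to H\to K[1]\to0.\]
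Thus $H$ has linearly compact values. The composites $g\colon G\to C\to H$ and $h\colon H\to K[1]\to F[1]$ give an acyclic triangle $(f,g,h)$.

Take a triangle $(u,v,w)$ and a square $(a,b)$ as in (L). For large $j$ the square factors through compatible squares $(a_j,b_j)\colon u\to u_j$. Choose $c_j\colon Z\to Z_j$ with $c_jv=v_jb_j$ and $w_jc_j=a_j[1]w$. The element $(c_j)$ of $Z^*(Z)$ lies over $\iota[1](a[1]w)$. It therefore determines $c\colon Z\to H$ with $hc=a[1]w$. The family $(c_jv)$ is the element of $C^*(Y)$ given by the classes of the $b_j$, and $\lambda$ sends it to the class of $b$. Hence $cv=gb$. By Lemma \ref{lem:L}, $H$ lies in $\cL(\T)$ and the triangle is distinguished.

\vskip3pt
\emph{Axiom {\rm (TR3)}.} Let $(f,g,h)$ and $(f',g',h')$ be distinguished in $\cL(\T)$, with third terms $H$ and $H'$, and assume $f'\alpha=\beta f$. Write the first triangle as a directed colimit of distinguished triangles $(u_j,v_j,w_j)$ with third terms $Z_j$. By (L) there are $c_j\colon Z_j\to H'$ with $c_jv_j=g'\beta\kappa$ and $h'c_j=(\alpha\kappa)[1]w_j$. Put $\gamma=\Lim c_j\colon H\to H'$. Then
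\[\gamma g=\Lim (c_jv_j)=g'\beta,\qquad h'\gamma=\Lim(h'c_j)=\Lim(\alpha[1]h\kappa)=\alpha[1]h .\]

\vskip3pt
\emph{The octahedral axiom.} In the presence of (TR1)--(TR3), it is equivalent to the following statement; see \cite[Lemma 1.4.3]{Ne1} and the axiom (TR4$''$) in \cite{Hub}.
\begin{enumerate}
\item[(O)] Given $g\colon G\to H$ and distinguished triangles
\[F\xrightarrow{f}G\xrightarrow{p}A\xrightarrow{q}F[1],\qquad F\xrightarrow{gf}H\xrightarrow{p'}B\xrightarrow{q'}F[1],\]
there is $s\colon A\to B$ such that $sp=p'g$, $q's=q$, and the triangle
\[\Theta\colon\quad G\xrightarrow{\binom gp}H\oplus A\xrightarrow{(p',\,-s)}B\xrightarrow{f[1]q'}G[1]\]
is distinguished.
\end{enumerate}
Let such data be given in $\cL(\T)$. By Lemma \ref{lem:ext}, the first triangle together with $g$ is a directed colimit of distinguished triangles
\[X_j\xrightarrow{u_j}Y_j\xrightarrow{p_j}A_j\xrightarrow{q_j}X_j[1]\]
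together with morphisms $g_j\colon Y_j\to Z_j$ in $\T$. For each $j$ separately, choose a distinguished triangle
\[X_j\xrightarrow{g_ju_j}Z_j\xrightarrow{p'_j}B_j\xrightarrow{q'_j}X_j[1].\]
Apply (O) in $\T$ to get $s_j\colon A_j\to B_j$ and a distinguished triangle $\Theta_j$. By (L) there is $\beta_j\colon B_j\to B$ with $\beta_jp'_j=p'\kappa$ and $q'\beta_j=\kappa[1]q'_j$. Put
\[s=\Lim(\beta_js_j)\colon A\longrightarrow B.\]
Then $sp=\Lim(p'\kappa g_j)=p'g$ and $q's=\Lim(\kappa[1]q_j)=q$. So $({\rm Id},g,s)$ induces a morphism of long exact sequences in which every third map is the identity. Its Mayer--Vietoris sequence is exact, which means that $\Theta$ is acyclic.

It remains to check (L) for $\Theta$. Let $(u,v,w)$ be distinguished in $\T$, and let $(a,b)$ be a square from $u$ to $\binom gp=\colim\binom{g_j}{p_j}$. For large $j$ it factors through compatible squares $(a_j,b_j)$. Since $\Theta_j$ is distinguished, there is $c_j\colon Z\to B_j$ with
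\[c_jv=(p'_j,-s_j)b_j,\qquad u_j[1]q'_jc_j=a_j[1]w .\]
For $c=\Lim(\beta_jc_j)\colon Z\to B$ we obtain
\begin{align*}
cv&=\Lim\bigl((p'\kappa,\,-\beta_js_j)\,b_j\bigr)=(p',-s)\,b,\\
f[1]q'c&=\Lim\bigl(\kappa[1]u_j[1]q'_jc_j\bigr)=\Lim\bigl(\kappa[1]a_j[1]w\bigr)=a[1]w .
\end{align*}
By Lemma \ref{lem:L}, $\Theta$ is distinguished.

\vskip3pt
Finally, assume $\T\subseteq\cL(\T)$ and take any triangulated structure containing the triangles of $\T$. Its triangles are acyclic, since $(X,-)$ is homological for $X\in\T$. They satisfy (L) by (TR3). Thus they are distinguished. Two triangulated structures coincide once one is contained in the other.
\end{proof}

Describing a cone by an extension of $\Ker f[1]$ by $\Cok f$ goes back to Heller (\cite{He}). The last step is related to the work of He and Le (\cite{HL}), where the octahedral axiom is reduced to linear equations and descended along separable functors.

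For the rest of this section, $\T$ is Hom-reflexive and idempotent-split. Then $\T$ and $\nu(\T)$ lie in $\cL(\T)$, and $\T$ is thick in $\cL(\T)$. Yoneda's lemma and the Hom-tensor adjunction give a natural isomorphism
\begin{equation}\label{eq:dual}
(F,\nu X)\simeq D(X,F)\qquad (X\in\T,\ F\in\Mod\T).
\end{equation}
The sign and the computation in the next proof are those of Huybrechts and Van den Bergh, as used in \cite[Proposition 2.7]{Ch}. Lemma \ref{lem:L} makes them available for all objects.

\begin{prop}\label{prop:nu}
The functor $\nu\colon\T\to\cL(\T)$ is a fully faithful triangle functor. We have $\T_r=\nu^{-1}(\T)$, $\T_l=\T\cap\nu(\T)$ and $S=\nu|_{\T_r}$.
\end{prop}

\begin{proof}
By \eqref{eq:dual}, $(\nu X,\nu Y)\simeq D^2(X,Y)$, and under this isomorphism $\nu$ acts as the evaluation map. So $\nu$ is fully faithful. The last sentence of the proposition restates the definitions.

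Define a natural isomorphism $\eta_X\colon\nu(X[1])\to(\nu X)[1]$ by
\[\eta_X(\phi)(z)=-\phi(z[1])\qquad\bigl(\phi\in D(X[1],C),\ z\in(X,C[-1])\bigr).\]
Let $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}X[1]$ be distinguished in $\T$. The triangle $(\nu u,\nu v,\eta_X\circ\nu w)$ is acyclic since $D$ is exact.

To verify (L), let $A\xrightarrow{i}B\xrightarrow{p}C\xrightarrow{q}A[1]$ be distinguished in $\T$. A square from $i$ to $\nu u$ is a pair $a\in D(X,A)$, $b\in D(Y,B)$ with $a(xu)=b(ix)$ for all $x\colon Y\to A$. We need $c\in D(Z,C)$ such that
\[c(py)=b(yv),\qquad c(z[1]w)=-a(q[-1]z)\]
for all $y\colon Z\to B$ and $z\colon X\to C[-1]$. As $E$ is injective, it suffices to show that the two prescribed values agree whenever $py=z[1]w$. In that case, apply (TR3) to the triangles $(v,w,-u[1])$ and $(i,p,q)$. It gives $x\colon Y\to A$ with $ix=yv$ and $xu=-q[-1]z$. Hence
\[b(yv)=b(ix)=a(xu)=-a(q[-1]z).\qedhere\]
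\end{proof}

An \emph{Auslander-Reiten triangle} is a distinguished triangle $F\to G\to H\xrightarrow{w}F[1]$ such that $F$ and $H$ have local endomorphism rings, $w\neq0$, and $w\gamma=0$ for every non-retraction $\gamma$ with target $H$. The first paragraph of the next proof is the argument of \cite[Proposition I.2.3]{RV}.

\begin{prop}\label{prop:AR}
Statement {\rm(2)} of the Main Theorem holds.
\end{prop}

\begin{proof}
Let $X\in\T$ have a local endomorphism ring. Then so does $\nu X$. Choose a nonzero $w\in(X,\nu X)=D\End(X)$ which vanishes on the radical. Let $\gamma\colon F\to X$ be a non-retraction in $\cL(\T)$. Under \eqref{eq:dual}, $w\gamma$ is the functional $x\mapsto w(\gamma x)$ on $(X,F)$. It is zero, since each $\gamma x$ is in the radical. So $w$ is the connecting morphism of an Auslander-Reiten triangle
\begin{equation}\label{eq:AR}
(\nu X)[-1]\longrightarrow M\longrightarrow X\xrightarrow{w}\nu X .
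\end{equation}
In particular, $X$ is a third term and $\nu X\simeq\nu(X[1])[-1]$ is a first term.

Conversely, let $F\to G\to H\xrightarrow{w'}F[1]$ be an Auslander-Reiten triangle in $\cL(\T)$. Since $w'$ is a nonzero natural transformation, there is $\gamma\colon W\to H$ with $W\in\T$ and $w'\gamma\neq0$. Then $\gamma$ is a retraction, so $H\in\T$. Take $w$ as in \eqref{eq:AR} for $X=H$. The morphisms $w$ and $w'$ factor through each other. The resulting endomorphisms of $\nu H$ and $F[1]$ fix a nonzero morphism, so they are not in the radical and are invertible. Thus $F\simeq\nu(H[-1])$.

Finally, let $w\colon X\to X'$ be the connecting morphism of an Auslander-Reiten triangle in $\T$, and let $\gamma\colon F\to X$ be a non-retraction in $\cL(\T)$. For each $x\colon W\to F$ with $W\in\T$, the composite $\gamma x$ is a non-retraction, so $w\gamma x=0$. Hence $w\gamma=0$, and the triangle is an Auslander-Reiten triangle in $\cL(\T)$. The opposite implication is trivial.
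\end{proof}

We turn to Serre hulls. The Nakayama functor on $\Mod\T$ is given by
\[(\nu F)(Z)=F\otimes_\T D(-,Z).\]
The covariant functor $D(-,Z)$ is cohomological, hence a directed colimit of representable functors. Therefore $\nu$ is exact. It preserves cohomological functors, because it preserves directed colimits and each $\nu X$ is cohomological. Consequently, \emph{$(\nu^nX)(Z)$ is cohomological in both variables $X,Z\in\T$.} We also have a natural isomorphism
\begin{equation}\label{eq:nuF}
D\bigl((\nu F)(Z)\bigr)\simeq(F,Z)\qquad(F\in\Mod\T,\ Z\in\T),
\end{equation}
since both sides turn colimits in $F$ into limits and agree for $F\in\T$.

\begin{lem}\label{lem:V}
Let $\V$ be a skeletally small Hom-reflexive thick subcategory of $\cL(\T)$ containing $\T$, with Nakayama functor $\nu_\V$. Let $\rho\colon\Mod\V\to\Mod\T$ be the restriction. Then $\rho\nu_\V\simeq\nu\rho$, and
\[D\bigl((\nu_\V^{n+1}W)(W')\bigr)\simeq(\nu^nW,W')\qquad(W,W'\in\V,\ n\geq0).\]
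\end{lem}

\begin{proof}
For $W\in\V$ and $Z\in\T$, the module $(W,Z)$ is reflexive. By \eqref{eq:nuF}, so is $(\nu W)(Z)$, and
\[(\nu_\V W)(Z)=D(W,Z)\simeq D^2\bigl((\nu W)(Z)\bigr)\simeq(\nu W)(Z).\]
Thus $\rho\nu_\V$ and $\nu\rho$ agree on representable functors. Both preserve colimits, so they are isomorphic.

For $G\in\Mod\V$ we have $\Hom_{\Mod\V}(G,W')\simeq\Hom_{\Mod\T}(\rho G,W')$. Indeed, both sides turn colimits into limits, and they agree for $G\in\V$. Now take $G=\nu_\V^nW$ and apply \eqref{eq:nuF} to $\V$.
\end{proof}

Let $\T^+$ be the thick subcategory of $\cL(\T)$ generated by $\T$ and $\nu(\T)$. It is skeletally small and idempotent-split.

\begin{lem}\label{lem:plus}
If $\T$ is $\nu$-finite, then $\T^+$ is Hom-reflexive and $\nu$-finite.
\end{lem}

\begin{proof}
For $X,Z\in\T$ and $n\geq0$, the formulas \eqref{eq:nuF} and \eqref{eq:dual} give
\[(\nu^nX,Z)\simeq D\bigl((\nu^{n+1}X)(Z)\bigr),\qquad(\nu^nX,\nu Z)\simeq D\bigl((\nu^nX)(Z)\bigr).\]
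So $(\nu^nW,W')$ is reflexive whenever $W$ and $W'$ lie in $\T\cup\nu(\T)$. Taking $n=0$, d\'evissage in each variable shows that $\V=\T^+$ is Hom-reflexive. By Lemma \ref{lem:V}, $(\nu_\V^nW)(W')$ is reflexive for all $n$ and all such $W,W'$. This expression is cohomological in both variables, so d\'evissage applies again.
\end{proof}

An isomorphism $(-,SX)\simeq D(X,-)$ has the form $g\mapsto\Tr_X(g\circ-)$ for a unique \emph{trace} $\Tr_X\colon(X,SX)\to E$. For $f\colon X\to Y$ in $\T_r$, the morphism $Sf$ is characterized by
\begin{equation}\label{eq:trace}
\Tr_Y(Sf\circ g)=\Tr_X(g\circ f)\qquad(g\colon Y\to SX).
\end{equation}

\begin{prop}\label{prop:hull}
Statement {\rm(3)} of the Main Theorem holds.
\end{prop}

\begin{proof}
The ``if'' part is clear. Assume that $\T$ is $\nu$-finite. By Lemma \ref{lem:plus} we may define a chain of full triangulated subcategories
\[\T=\T_0\subseteq\T_1\subseteq\T_2\subseteq\cdots,\qquad\T_{m+1}=\T_m^+.\]
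Its union $\U$ is a Hom-reflexive idempotent-split triangulated category. By \eqref{eq:dual}, every object of $\T_m$ has a Serre dual in $\T_{m+1}$. By the same formula, a Serre dual which exists in $\T_m$ remains one in $\T_{m+1}$, with the same trace. Hence $\U_r=\U$. By Proposition \ref{prop:nu}, the generalized Serre functor $S_\U\colon\U\to\U$ is a fully faithful triangle functor. It extends $S$.

We now invert $S_\U$, following Reiten and Van den Bergh (\cite{RV}). Let $\widetilde\T$ be the direct limit of
\[\U\xrightarrow{S_\U}\U\xrightarrow{S_\U}\U\longrightarrow\cdots,\]
and identify $\U$ with the first copy. The transition functors are fully faithful triangle functors. So $\widetilde\T$ is again Hom-reflexive, idempotent-split and triangulated.

Taking $Y=S_\U X$ and $g={\rm Id}$ in \eqref{eq:trace} gives $\Tr_{S_\U X}(S_\U f)=\Tr_X(f)$. Thus the transition functors preserve Serre duals together with their traces, and every object of $\widetilde\T$ has a Serre dual. The object $X$ of one copy is identified with $S_\U X$ in the next copy, so every object is a Serre dual. Therefore $\widetilde\T$ is a Serre hull of $\T$.

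For $X\in\T$ we have $\widetilde S^iX\in\T_i$. It follows that $\nu_{\T_n}^nX$ is represented by $\widetilde S^nX$. Restricting successively to $\T_{n-1},\dots,\T_0$ and using Lemma \ref{lem:V}, we get $(-,\widetilde S^nX)|_\T\simeq\nu^nX$.
\end{proof}

\section{Computing Serre hulls}

In this section we give two classes of categories which have a Serre hull, and one category which has none. The existence results rest on the following consequence of Lemma \ref{lem:V} and Proposition \ref{prop:hull}.

\begin{cor}\label{cor:V}
Let $\T$ be as in the Main Theorem, and let $\V$ be a skeletally small thick subcategory of $\cL(\T)$ containing $\T$. If $(\nu^nW,W')$ is reflexive for all $W,W'\in\V$ and $n\geq0$, then $\V$ is Hom-reflexive and $\nu$-finite. In particular, it has a Serre hull. \hfill$\square$
\end{cor}

Recall that $P\in\T$ is a \emph{silting object} if it generates $\T$ as a thick subcategory and $(P,P[i])=0$ for $i>0$. Put $H^iF=F(P[-i])$. We call $F$ \emph{bounded above} (\emph{resp}. \emph{below}) if $H^iF=0$ for $i\gg0$ (\emph{resp}. $i\ll0$). The functors bounded on both sides form a thick subcategory $\cL^b(\T)$ of $\cL(\T)$.

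\begin{thm}\label{thm:silting}
Let $R$ be artinian. Let $\T$ be a Hom-finite Krull-Schmidt triangulated category with a silting object $P$ such that $(P,P[i])=0$ for $i\ll0$. Then both $\T$ and $\cL^b(\T)$ are Hom-finite and have Serre hulls.
\end{thm}

\begin{proof}
Note that $\T\subseteq\cL^b(\T)$. Let $F,G\in\cL(\T)$, with $H^iF=0$ for $i>m$ and with $G$ bounded below. We claim that $(F,G)$ is finitely generated, and that it is zero if $H^iG=0$ for $i\leq m$.

Put $F_0=F$. Suppose that $H^iF_t=0$ for $i>m-t$. Choose a morphism $P^{r_t}[t-m]\to F_t$ which is surjective on $H^{m-t}$, and let $F_{t+1}$ be its cone in $\cL(\T)$. Since $P$ is silting, $H^iF_{t+1}=0$ for $i\geq m-t$. The colimit of the $F_t$ is cohomological and vanishes on all $P[i]$, so it is zero.

Choose $t$ with $H^iG=0$ for $i\leq m-t$. For $s\geq t$, every morphism $F_s\to G$ extends to $F_{s+1}$. So every morphism $F_t\to G$ factors through the colimit, and $(F_t,G)=0$. There is a distinguished triangle $X\to F\to F_t\to X[1]$ with $X\in\T$. Hence $(F,G)$ embeds into $G(X)$, and the claim follows.

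By the claim and \eqref{eq:nuF}, the functor $\nu F$ has finitely generated values. Moreover, $DH^i(\nu F)\simeq(F,P[-i])=0$ for $i\gg0$. So $\nu$ preserves the bounded above objects of $\cL(\T)$. By the claim once more, $(\nu^nW,W')$ is finitely generated for $W,W'\in\cL^b(\T)$. Now apply Corollary \ref{cor:V}.
\end{proof}

If $\T=\mathbf K^b(A\mbox{-proj})$ for an artin algebra $A$, then $\cL^b(\T)\simeq\mathbf D^b(A\mbox{-mod})$. This is the setting of Happel's embedding (\cite{H,HKR}). Theorem \ref{thm:silting} requires neither an algebra nor a model. The geometric counterpart is as follows.

\begin{thm}\label{thm:scheme}
Let $\mathbb X$ be a proper scheme over a field $k$, with structure morphism $\pi$ and dualizing complex $\omega^\bullet=\pi^!k$. Then $\mathbf D^b({\rm coh}\,\mathbb X)$ is a thick subcategory of a Hom-finite Krull-Schmidt triangulated category with Serre duality, whose Serre functor is $-\otimes^{\bf L}\omega^\bullet$ on perfect complexes.
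\end{thm}

\begin{proof}
Let $\mathcal C=\mathbf D_{\rm qc}(\mathbb X)$. It is compactly generated, and its compact objects form the category $\T$ of perfect complexes. Let $\rho\colon\mathcal C\to\Mod\T$ be the restricted Yoneda functor, and put $N=-\otimes^{\bf L}\omega^\bullet$. Grothendieck duality gives $D(X,C)\simeq(C,NX)$ for $X\in\T$ and $C\in\mathcal C$. In particular, $\nu X\simeq\rho NX$.

This yields a natural morphism
\[\nu\rho C=\colim_{X\to C}\rho NX\longrightarrow\rho NC.\]
Both sides are homological in $C$ and preserve coproducts, and the morphism is invertible for $C\in\T$. So it is always invertible.

By \cite[Section 5]{Kr3}, $\rho$ is fully faithful on the objects $C$ for which $\rho C$ has finite dimensional values. On these objects it is a triangle functor to $\cL(\T)$, by Lemma \ref{lem:L}. Since $\mathbb X$ is proper, they include all bounded above complexes with coherent cohomology, and $N$ preserves this class of complexes. For $W,W'\in\mathbf D^b({\rm coh}\,\mathbb X)$ we obtain
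\[(\nu^n\rho W,\rho W')\simeq\Hom_{\mathcal C}(N^nW,W').\]
On the right, $N^nW$ may be replaced by a bounded truncation, so this space is finite dimensional. By Corollary \ref{cor:V}, $\mathbf D^b({\rm coh}\,\mathbb X)$ has a Serre hull. A perfect complex $X$ has the Serre dual $NX$ in $\mathbf D^b({\rm coh}\,\mathbb X)$, which gives the last assertion.
\end{proof}

We now show that Serre hulls do not always exist. Let $R=k$ be a field. Consider the quiver with vertices $x$, $y$ and $z_i,w_i,z_i'$ for $i\geq1$, and with arrows
\[x\xrightarrow{a_i}z_i\xrightarrow{p_i}w_i\xrightarrow{q_i}z_i'\xrightarrow{b_i}y\qquad(i\geq1).\]
Impose the relations $q_ip_ia_i=0=b_iq_ip_i$. Let $\mathcal A$ be the additive closure of the resulting $k$-linear category. All Hom spaces between vertices have dimension at most one. Hence $\T=\mathbf K^b(\mathcal A)$ is Hom-finite and Krull-Schmidt.

\begin{thm}\label{thm:counter}
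For this category $\T$, there is no Hom-finite $k$-linear category $\U$ containing $\T$ as a full subcategory such that every object of $\T$ has a Serre dual in $\U$, and every object of $\T_r$ has its Serre dual in $\T$. In particular, $\T$ has no Serre hull.
\end{thm}

\begin{proof}
The functors $(z_i,-)$ and $(-,z_i')$ are nonzero exactly at the vertices $z_i,w_i,z_i'$. Composition into $(z_i,z_i')=k\,q_ip_i$ is a perfect pairing between them. So $z_i'$ is a Serre dual of $z_i$ in $\mathcal A$. By \cite[Proposition 3.1]{Ch}, Serre duals in $\mathcal A$ remain Serre duals in $\mathbf K^b(\mathcal A)$. Thus $z_i\in\T_r$ and $Sz_i=z_i'$.

Suppose that $\U$ exists, and write $S'$ for its generalized Serre functor. We may take $S'z_i=z_i'$. Since $p_ia_i\neq0$, there is $\varphi_i\colon w_i\to S'x$ with $\Tr_x(\varphi_ip_ia_i)=1$. By \eqref{eq:trace},
\[\Tr_{z_i}\bigl(S'(a_i)\varphi_ip_i\bigr)=\Tr_x(\varphi_ip_ia_i)=1 .\]
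Hence $S'(a_i)\varphi_i\colon w_i\to z_i'$ is a nonzero multiple of $q_i$. For $j\neq i$ we have $S'(a_j)\varphi_i\in(w_i,z_j')=0$.

Put $\psi_j=b_jS'(a_j)\colon S'x\to y$. As $b_iq_i\neq0$, the composite $\psi_j\varphi_i$ is nonzero exactly when $j=i$. So the $\psi_j$ are linearly independent, and $(S'x,y)$ is infinite dimensional. This is a contradiction.
\end{proof}

\begin{rem}
(1) Every triangle equivalence $\T\simeq\T'$ extends to a triangle equivalence $\cL(\T)\simeq\cL(\T')$, by the definition of distinguished triangles. Conversely, in the Hom-finite Krull-Schmidt case, $\T$ is the additive closure of the third terms of the Auslander-Reiten triangles of $\cL(\T)$. So $\T$ and $\cL(\T)$ determine each other as triangulated categories.

(2) Statement (3) of the Main Theorem characterizes the existence of a Serre hull with the stated extra property. We have no necessary and sufficient condition for the existence of an arbitrary Serre hull. Nor do we know whether every Hom-finite triangulated category, possibly without enhancement, embeds into one with Serre duality when the embedding is not required to extend $S$.
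\end{rem}

\appendix
\section{Generalized limits and directed colimits}

\subsection{}
An $R$-module is \emph{linearly compact} if every family of cosets of submodules with the finite intersection property has a common element. We use two facts from \cite{Z}. First, these modules form a Serre subcategory which contains the artinian modules. Second, in any product of such modules, every family of cosets of closed submodules with the finite intersection property has a common element; here the factors are discrete and the product has the product topology. Over an artinian ring a linearly compact module is finitely generated, since its socle has finite length.

The functor $D^2$ is exact and the evaluation maps are injective. So the reflexive modules form a Serre subcategory too, and $M$ is reflexive if and only if $DM$ is.

A reflexive module $M$ is linearly compact. Indeed, let cosets $m_i+M_i$ have the finite intersection property. The evaluations at $m_i$ on the submodules $D(M/M_i)\subseteq DM$ combine to a functional on their sum. It extends to $DM$, and so is the evaluation at some $m\in M$. Then $m\in m_i+M_i$ for all $i$.

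The next lemma is a functorial form of the classical fact that linearly compact modules are pure-injective.

\begin{lem}\label{lem:Lim}
Let $J$ be a directed set and $\mathcal M$ a set of linearly compact $R$-modules. There are $R$-linear maps $\Lim\colon M^J\to M$, for $M\in\mathcal M$, which commute with all $R$-linear maps between members of $\mathcal M$, and which send an eventually constant family to its eventual value.
\end{lem}

\begin{proof}
A choice of set maps $M^J\to M$ is a point of the product $\prod_{M\in\mathcal M}\prod_{M^J}M$. The requirements are inhomogeneous linear equations, each involving finitely many coordinates. Any finitely many of them are satisfied by evaluation at a sufficiently large $j\in J$. So their solution sets are closed cosets with the finite intersection property, and they have a common point.
\end{proof}

The map $\Lim$ vanishes on eventually zero families. It therefore applies to families defined only for large $j$.

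Let $F=\colim_{j\in J}F_j$ in $\Mod\T$, with canonical morphisms $\kappa$, and let $G$ have values in $\mathcal M$. Let $\varphi_j\colon F_j\to G$ be \emph{arbitrary} morphisms, given for large $j$. Define $\Lim\varphi_j\colon F\to G$ by $x\mapsto\Lim\varphi_j(x_j)$, where $(x_j)$ is a compatible family of lifts of $x$. Two such families agree for large $j$, so this is well defined. By Lemma \ref{lem:Lim} it is a natural transformation, it depends linearly on $(\varphi_j)$, and
\begin{equation}\label{eq:rules}
\Lim(\varphi\kappa)=\varphi,\qquad\psi\circ\Lim\varphi_j=\Lim(\psi\varphi_j),\qquad(\Lim\varphi_j)\circ\theta=\Lim(\varphi_j\theta_j).
\end{equation}
Here $\varphi\colon F\to G$ is any morphism, and $\psi\colon G\to G'$ is a morphism to a functor with values in $\mathcal M$. The morphism $\theta$ is the colimit of a morphism of direct systems $\theta_j\colon F_j'\to F_j$, given for large $j$. Constant systems are allowed.

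\subsection{}
Let $\T$ be a small triangulated category. We consider diagrams of a fixed finite shape: an object, a morphism, a triangle, or a triangle together with a further morphism out of one vertex. An \emph{element} of a diagram is a morphism from an object of $\T$ to one of its vertices. A morphism from a diagram in $\T$ to a directed colimit of diagrams factors through a stage, uniquely up to passing to a later stage.

The following two lemmas are standard in the theory of ind-objects. We include the short proofs.

\begin{lem}\label{lem:crit}
Let $\cD$ be a class of diagrams in $\T$ which is closed under finite direct sums. Let $\Delta$ be a diagram of the same shape in $\Mod\T$. Assume that
\begin{enumerate}
\item[(a)] each element of $\Delta$ lifts along some morphism $\Delta_0\to\Delta$ with $\Delta_0\in\cD$;
\item[(b)] if $\Delta_0\in\cD$ and $\varphi\colon\Delta_0\to\Delta$ kills an element $z$, then $\varphi$ factors through a morphism $\Delta_0\to\Delta_1$ which kills $z$, with $\Delta_1\in\cD$.
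\end{enumerate}
Then $\Delta$ is a directed colimit of diagrams in $\cD$.
\end{lem}

\begin{proof}
The category of morphisms $\Delta_0\to\Delta$ with $\Delta_0\in\cD$ has finite coproducts. The difference of two parallel arrows in it consists of finitely many elements which are killed in $\Delta$. By (b) the two arrows can be equalized, so the category is filtered. The canonical morphism from the colimit to $\Delta$ is surjective by (a) and injective by (b). Finally, every small filtered category receives a cofinal functor from a directed set (\cite[Expos\'e I, Proposition 8.1.6]{SGA}).
\end{proof}

In particular, a cohomological functor is a directed colimit of objects of $\T$: for (b), take the cone of $z$.

\begin{lem}\label{lem:ext}
Let $\cD$ be as above and let $\Delta$ be a directed colimit of diagrams in $\cD$. Let $g\colon G\to H$ be a morphism from a vertex of $\Delta$ to a cohomological functor. Then $(\Delta,g)$ is a directed colimit of diagrams $(\Delta_0,\,g_0\colon Y_0\to Z_0)$ in $\T$, where $\Delta_0\in\cD$ and $Y_0$ is the corresponding vertex. In particular, a morphism of cohomological functors is a directed colimit of morphisms in $\T$.
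\end{lem}

\begin{proof}
We apply Lemma \ref{lem:crit}. An element of $\Delta$ lifts to some $(\Delta_0,{\rm Id}_{Y_0})$. An element $Z\to H$ lifts to $(0,\,0\to Z)$. This gives (a).

Let $(\Delta_0,g_0)\to(\Delta,g)$ kill $z$. If $z$ is an element of $Z_0$, replace $Z_0$ by the cone of $z$. If $z$ is an element of $\Delta_0$, factor $\Delta_0\to\Delta$ through a morphism $\Delta_0\to\Delta_1$ which kills $z$, with $\Delta_1\in\cD$. Let $t\colon Y_0\to Y_1$ be its component, and let $Z_1$ be the cone of $\binom{t}{-g_0}\colon Y_0\to Y_1\oplus Z_0$. In both cases the required morphism from the cone to $H$ exists, because $H$ is cohomological. This gives (b).
\end{proof}

\end{document}
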